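\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{CR umbilical points of real ellipsoids in $\CC^2$ via Segre curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Son showed that the CR umbilical points of a real ellipsoid in $\CC^2$ fill out two explicit ellipses and a real variety cut out by two sextic cones, and he parametrized this variety for two families of ellipsoids. His proof computes Cartan's tensor from the Tanaka--Webster curvature and torsion. We give a short proof of the whole theorem that uses no connection or curvature. The Segre curves of an ellipsoid are conics, and both parts of the locus can be read off from three Taylor coefficients of a root of one quadratic equation. A winding number shows, in addition, that the sextic variety has positive dimension for every non-spherical ellipsoid.
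\end{abstract}

\maketitle

\section{Introduction}

A strictly pseudoconvex real hypersurface in $\CC^2$ has no biholomorphic invariants of order less than six. At order six one meets Cartan's tensor \cite{Cartan}, which appears as a single complex coefficient in the normal form of Chern and Moser \cite{CM}. Its zeros are the CR \emph{umbilical points}: the points where some biholomorphic image of the sphere agrees with the hypersurface through order six. General formulas for the tensor are long, and its zeros are hard to locate even on simple examples.

Real ellipsoids are the standard test case. In $\CC^n$ with $n\geqslant 3$, a generic ellipsoid has no umbilical points, by a theorem of Webster \cite{Webster}. In $\CC^2$, Huang and Ji \cite{HJ} found at least four on every ellipsoid. Ebenfelt and Zaitsev \cite{EZ} obtained curves of them on ellipsoids near the sphere, and Foo, Merker and Ta \cite{FMT} exhibited an explicit ellipse of them in general. The full locus was determined by Son \cite{Son}. He starts from the Cheng--Lee formula \cite{CL}, which expresses Cartan's tensor through the Webster curvature, the torsion and their covariant derivatives, and he computes its four terms one by one. After many cancellations, their sum turns out to factor.

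The purpose of this paper is to give a simpler proof of Son's theorem. Up to a complex affine map, a non-spherical real ellipsoid is $\E=\{\varrho=0\}$, where
\begin{equation}\label{e:rho}
\varrho=|z|^2+|w|^2+\Re(az^2+bw^2)-1,\qquad 0\leqslant b\leqslant a<1,\quad a\neq0 .
\end{equation}
We write $Z=(z,w)=(x+iy,u+iv)$ and
\[
L=\varrho_w\partial_z-\varrho_z\partial_w,\qquad
N=\varrho_{\bar z}\partial_z+\varrho_{\bar w}\partial_w,\qquad
J=|\varrho_z|^2+|\varrho_w|^2 .
\]
The Levi--Fefferman determinant $J[\varrho]$ used in \cite{Son} is $J-\varrho$, so it equals $J$ on $\E$. The holomorphic Hessian $\varrho_{ZZ}$ is the symmetric bilinear form with matrix $\operatorname{diag}(a,b)$.

\begin{theorem}[Son \cite{Son}]\label{t:main}
The CR umbilical locus of $\E$ is $\gamma_1\cup\gamma_2\cup\V$. Here $\gamma_1,\gamma_2$ are the curves
\begin{equation}\label{e:gamma}
\begin{aligned}
z&=\sqrt{\frac{a}{a+b}}\left(\sqrt{\frac{1-b}{1+a}}\cos t+i\sqrt{\frac{1+b}{1-a}}\sin t\right),\\
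w&=\pm\sqrt{\frac{b}{a+b}}\left(\sqrt{\frac{1-a}{1+b}}\sin t-i\sqrt{\frac{1+a}{1-b}}\cos t\right),
\end{aligned}
\end{equation}
with $t\in[0,2\pi)$, and $\V$ is the set of points of $\E$ at which
\begin{multline}\label{e:V}
-\frac{ab\,\overline{\varrho_{ZZ}(L,L)}}{2J^3}-\frac{2\,\overline{\varrho_{ZZ}(N,N)}}{J^3}
+\frac{|\varrho_{ZZ}(L,L)|^2}{J^4}\\
-\frac{4|\varrho_{ZZ}(N,L)|^2}{J^4}
-\frac{5\,\overline{\varrho_{ZZ}(L,L)}\,\varrho_{ZZ}(N,L)^2}{2J^5}=0 .
\end{multline}
The set $\V$ is the intersection of $\E$ with two real sextic cones with vertex at the origin. It is non-trivial: it is a proper subvariety of $\E$ of positive dimension, and at most four of its points lie on $\gamma_1\cup\gamma_2$. Furthermore:
\begin{enumerate}[\upshape(i)]
\item If $b=0$, then $\V$ consists of the two circles
\begin{equation}\label{e:circles}
z=\pm\sqrt{\frac{s_0}{(1+a)(1+a+s_0)}},\qquad w=\sqrt{\frac{1+a}{1+a+s_0}}\;e^{it},
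\end{equation}
where $s_0$ is the only positive root of
\begin{equation}\label{e:cubic1}
4s^3+8(1+a)s^2+(4+6a+5a^2)s-2a .
\end{equation}
\item If $b=a$, then the umbilical locus consists of the four curves
\begin{equation}\label{e:tau}
\begin{aligned}
z&=\frac{1}{\sqrt{1-a+\tau^2(1+a)}}\left(\sqrt{\frac{1-a}{1+a}}\cos t+i\tau\sqrt{\frac{1+a}{1-a}}\sin t\right),\\
w&=\frac{1}{\sqrt{1-a+\tau^2(1+a)}}\left(\sqrt{\frac{1-a}{1+a}}\sin t-i\tau\sqrt{\frac{1+a}{1-a}}\cos t\right),
\end{aligned}
\end{equation}
with $\tau\in\{\pm1,\pm\sqrt{s_0}\}$, where $s_0$ is the only positive root of
\begin{equation}\label{e:cubic2}
(a^2+2a+4)s^3+(4-34a-19a^2)s^2+(19a^2-34a-4)s-a^2+2a-4 .
\end{equation}
The two curves with $\tau=\pm\sqrt{s_0}$ make up $\V$.
\end{enumerate}
\end{theorem}

The non-triviality statement is slightly stronger than in \cite{Son}, where $\V$ is shown to be non-empty and, for generic $a$ and $b$, different from $\gamma_1\cup\gamma_2$.

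The only result from CR geometry that we assume is the Chern--Moser normal form. In Section~2 we deduce from it that umbilicity is detected by one Taylor coefficient attached to the Segre curves through the point. In Section~3 we compute this coefficient for $\E$. This calculation of a few lines replaces Sections 2 and 3 of \cite{Son}, as far as ellipsoids are concerned. Section~4 solves the resulting equations.

The criterion of Section~2 is classical. The coefficient in question is Tresse's invariant \cite{Tresse} of the second order differential equation satisfied by the Segre curves; see \cite{NS,Merker}, and \cite{EZ} for a determinantal form. It has been applied to ellipsoids in \cite{HJ,FMT}, and Tresse's invariants are used in \cite{GKLS} to study the obstruction function of an ellipsoid. Our contribution is the way the coefficient is evaluated. We place the origin at the given point and use $L$ and $N$ as axes, and then the factorization found by Son is visible at once. In the special cases (i) and (ii) we follow \cite{Son} in treating the imaginary part of \eqref{e:V} first. The idea of detecting umbilical points by a winding number is taken from \cite{EZ}.

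\section{Preliminaries}

\subsection{The normal form}
Let $M\subset\CC^2$ be a real-analytic strictly pseudoconvex hypersurface and let $P\in M$. By \cite{CM}, there are local holomorphic coordinates $(z,w)$ centered at $P$ in which $M$ has the equation
\begin{equation}\label{e:normal}
\Im w=|z|^2+\sum_{j,k\geqslant2}c_{jk}(\Re w)\,z^j\bar z^k,\qquad c_{22}=c_{23}=c_{32}=c_{33}=0 .
\end{equation}
The number $c_{24}(0)$ represents Cartan's tensor at $P$, and $P$ is umbilical exactly when $c_{24}(0)=0$. (See also \cite[Sections 3 and 4]{EZ} for this formulation.)

\subsection{Segre curves}
Take holomorphic coordinates $Z$ centered at $P$ and a real-analytic defining function $\Phi(Z,\bar Z)$ of $M$. The \emph{Segre curves} are the complex curves $\{Z:\Phi(Z,\zeta)=0\}$, for $Z$ and $\zeta$ near $0\in\CC^2$. Two defining functions differ by a non-vanishing real-analytic factor, so this family of curves depends neither on $\Phi$ nor on the coordinates.

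Call the coordinates $(z,w)$ \emph{adapted} if they are centered at $P$ and the $z$-axis is the complex tangent line of $M$ there. In such coordinates the Segre curves passing through $P$ are graphs
\[
w=pz+\tfrac12\,q\,z^2+O(z^3).
\]

\begin{lemma}\label{l:criterion}
In any adapted coordinates, the Segre curves through $P$ are parametrized by their slope $p$ near $0$, and $q$ is a holomorphic function of $p$. The point $P$ is umbilical if and only if the coefficient of $p^4$ in $q(p)$ vanishes.
\end{lemma}

\begin{proof}
In the coordinates of \eqref{e:normal}, the Segre curves are
\[
\frac{w-\zeta_2}{2i}=z\zeta_1+\sum_{j,k\geqslant2}c_{jk}\Bigl(\frac{w+\zeta_2}{2}\Bigr)z^j\zeta_1^k .
\]
Such a curve contains the origin exactly when $\zeta_2=0$. In that case $p=2i\zeta_1$ and
\begin{equation}\label{e:qnormal}
q=4i\sum_{k\geqslant4}c_{2k}(0)\zeta_1^k=\tfrac i4\,c_{24}(0)\,p^4+O(p^5).
\end{equation}

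Now let $(f(z,w),g(z,w))$ be any other adapted coordinates. All derivatives below are taken at the origin, where $g_z=0$ and $f_zg_w\neq0$. Let a prime denote $d/dz$ along one of our curves. Then $f'=f_z+f_wp$ and $g'=g_wp$, while $f''-f_wq$ and $g''-g_wq$ are polynomials in $p$ of degree at most two. In the new coordinates the curve therefore has
\[
\tilde p=\frac{g'}{f'}=\frac{g_wp}{f_z+f_wp},\qquad
\tilde q=\frac{f'g''-g'f''}{(f')^3}=\frac{f_zg_w\,q+R(p)}{(f')^3},
\]
where $R$ is a polynomial of degree at most three. The map $p\mapsto\tilde p$ is biholomorphic near $0$. Both $p/f'=\tilde p/g_w$ and $1/f'=(1-f_w\tilde p/g_w)/f_z$ are affine in $\tilde p$, so $R(p)/(f')^3$ is a polynomial in $\tilde p$ of degree at most three. By \eqref{e:qnormal}, the coefficient of $\tilde p^4$ in $\tilde q$ is thus $c_{24}(0)$ times a non-zero constant.
\end{proof}

\section{The umbilical equation of an ellipsoid}

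Put
\begin{equation}\label{e:alpha}
\alpha=\varrho_z=(1+a)x-i(1-a)y,\qquad \beta=\varrho_w=(1+b)u-i(1-b)v,
\end{equation}
so that $L=(\beta,-\alpha)$, $N=(\bar\alpha,\bar\beta)$ and $J=|\alpha|^2+|\beta|^2$. The values of $\varrho_{ZZ}/J$ on the pairs $(L,L)$, $(N,L)$, $(N,N)$ are
\begin{equation}\label{e:ABC}
A=\frac{a\beta^2+b\alpha^2}{J},\qquad
B=\frac{a\bar\alpha\beta-b\alpha\bar\beta}{J},\qquad
C=\frac{a\bar\alpha^2+b\bar\beta^2}{J}.
\end{equation}
Since $\det(L,N)=J$ and $\det\varrho_{ZZ}=ab$, we have
\begin{equation}\label{e:det}
AC-B^2=ab .
\end{equation}
The left-hand side of \eqref{e:V} is $F/J^2$, where
\begin{equation}\label{e:F}
F=|A|^2-4|B|^2-2\bar C-\tfrac12\bar A\,(ab+5B^2).
\end{equation}

\begin{proposition}\label{p:main}
A point $P\in\E$ is umbilical if and only if $AF=0$ at $P$.
\end{proposition}

\begin{proof}
Evaluate $L,N,J,A,B,C$ at $P$ and introduce affine coordinates $(\xi,\eta)$ by $Z=P+\xi L+\eta N$. The vectors $L$ and $N$ are orthogonal and have squared length $J$, while $\partial\varrho(L)=0$ and $\partial\varrho(N)=J$. So the coordinates are adapted, and Taylor's formula for the quadratic polynomial $\varrho$ reads
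\[
\varrho/J=\eta+\bar\eta+|\xi|^2+|\eta|^2+\Re h(\xi,\eta),\qquad h(\xi,\eta)=A\xi^2+2B\xi\eta+C\eta^2 .
\]
Replacing $(\bar\xi,\bar\eta)$ by parameters $(\lambda,\mu)$, we get the Segre curves
\[
\bigl[\lambda\xi+(1+\mu)\eta+\tfrac12h(\xi,\eta)\bigr]+\bigl[\mu+\tfrac12\bar h(\lambda,\mu)\bigr]=0,
\]
where $\bar h$ is the form with conjugate coefficients. The curve passes through $P$ when the second bracket is zero, and it is then the zero set of the first bracket. Set $p=-\lambda/(1+\mu)$ and $\nu=\mu/(1+\mu)$. Dividing the first bracket by $1+\mu$ and the second by $(1+\mu)^2$, we obtain
\[
\eta=p\xi-\tfrac12(1-\nu)\,h(\xi,\eta),\qquad \nu(1-\nu)+\tfrac12\bar h(-p,\nu)=0 .
\]
The first equation shows that the curve has slope $p$ and that $q=(\nu-1)h(1,p)$. Thus
\begin{equation}\label{e:key}
q=(\nu-1)(A+2Bp+Cp^2),\qquad
\nu=-\tfrac12\bar Ap^2+\bar Bp\,\nu+(1-\tfrac12\bar C)\,\nu^2 .
\end{equation}
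The small root of the quadratic equation is $\nu=\nu_2p^2+\nu_3p^3+\nu_4p^4+O(p^5)$, with
\[
\nu_2=-\tfrac12\bar A,\qquad \nu_3=\bar B\nu_2,\qquad
\nu_4=\bar B\nu_3+(1-\tfrac12\bar C)\nu_2^2=\tfrac14\bigl(ab+5\bar B^2-2\bar A\bigr)\nu_2 ,
\]
where the last step uses \eqref{e:det}. Hence the coefficient of $p^4$ in $q$ is
\[
A\nu_4+2B\nu_3+C\nu_2
=-\tfrac12\bar A\Bigl(\tfrac14A(ab+5\bar B^2)-\tfrac12|A|^2+2|B|^2+C\Bigr)
=\tfrac14\,\overline{AF},
\]
and Lemma~\ref{l:criterion} applies.
\end{proof}

\section{The CR umbilical points}

By Proposition~\ref{p:main}, the umbilical locus is the union of $\E\cap\{A=0\}$ and $\V=\E\cap\{F=0\}$. The map $Z\mapsto(\alpha,\beta)$ is a real linear isomorphism, and $A,B,C,F$ are constant along each ray from the origin. Each ray meets $\E$ once, so we may solve these equations on the sphere $J=1$ and rescale afterwards.

\begin{proposition}
The zero set of $A$ on $\E$ is $\gamma_1\cup\gamma_2$.
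\end{proposition}

\begin{proof}
The equation $A=0$ defines the real planes $\sqrt a\,\beta=\pm i\sqrt b\,\alpha$. By \eqref{e:alpha}, along the curves \eqref{e:gamma} we have
\[
(\alpha,\beta)=\frac{\sqrt{(1+a)(1-b)}\cos t-i\sqrt{(1-a)(1+b)}\sin t}{\sqrt{a+b}}\;\bigl(\sqrt a,\ \pm i\sqrt b\,\bigr).
\]
So each curve lies in one of these planes and meets every ray in it. The curves lie on $\E$, because along them
\[
\varrho+1=\frac{a(1-b)+b(1+a)}{a+b}\cos^2t+\frac{a(1+b)+b(1-a)}{a+b}\sin^2t=1 .\qedhere
\]
\end{proof}

\subsection{The case $b=0$}
Take $J=1$ and put $r=a|\beta|^2=a(1-|\alpha|^2)$. Now $A=a\beta^2$, $B=a\bar\alpha\beta$ and $\bar C=a\alpha^2$, so $F=r^2-4ar|\alpha|^2-2a\alpha^2-\frac52ar^2\bar\alpha^2$. Hence $F=0$ is equivalent to
\begin{equation}\label{e:b0}
4\alpha^2+5r^2\bar\alpha^2=2r(1-5|\alpha|^2).
\end{equation}
This fails if $\alpha=0$ or $\beta=0$. It also forces $\alpha^2$ to be real. Otherwise the imaginary part of \eqref{e:b0} would give $5r^2=4$, and since $|\alpha|^2<1-r$ we would get
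\[
2r(1-5|\alpha|^2)>2r(5r-4)=8(1-r)>8|\alpha|^2\geqslant|4\alpha^2+5r^2\bar\alpha^2| .
\]
So let $\alpha^2=\epsilon|\alpha|^2$ with $\epsilon=\pm1$, and let $s=|\alpha/\beta|^2>0$. Substituting $|\alpha|^2=s/(1+s)$ and $r=a/(1+s)$ turns \eqref{e:b0} into
\[
4s^3+8(1+\epsilon a)s^2+(4+6\epsilon a+5a^2)s-2\epsilon a=0 .
\]
For $\epsilon=-1$ all coefficients are positive, and there is no positive root. For $\epsilon=1$ we get \eqref{e:cubic1}, which is negative at $0$ and increasing for $s\geqslant0$, and so has exactly one positive root $s_0$. Thus $\V$ is the set of points of $\E$ with $z$ real and $(1+a)^2z^2=s_0|w|^2$. Together with $(1+a)z^2+|w|^2=1$, this gives \eqref{e:circles} and proves (i).

\subsection{The case $b=a$}
Here $\bar C=A$ and $B$ is purely imaginary, so \eqref{e:det} gives $|B|^2=-B^2=a^2-|A|^2$. Therefore $F$ depends only on $A$:
\begin{equation}\label{e:ab}
2F=(5|A|^2-4a^2)(2-\bar A)-4A .
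\end{equation}
The imaginary part of \eqref{e:ab} is $(5|A|^2-4a^2-4)\Im A$, and the first factor is negative because $|A|\leqslant a<1$. So $A$ is real at every umbilical point. Also $A\neq-a$ there, since $A=-a$ gives $F>0$.

Write $(\alpha,\beta)=X-iY$, where $X=(1+a)(x,u)$ and $Y=(1-a)(y,v)$ lie in $\RR^2$. Then
\[
A=a\,\frac{|X|^2-|Y|^2-2i\,X\cdot Y}{|X|^2+|Y|^2}.
\]
Thus $A$ is real and different from $-a$ exactly when $X\neq0$ and $Y\perp X$, that is, when
\[
X=c\,(\cos t,\sin t),\qquad Y=c\,\tau\,(\sin t,-\cos t),\qquad c>0,\quad \tau\in\RR .
\]
Such a point lies on $\E$ if and only if $c^2/(1+a)+c^2\tau^2/(1-a)=1$, which gives \eqref{e:tau}. With $s=\tau^2$ we have $A=a(1-s)/(1+s)$, which vanishes for $\tau=\pm1$. By \eqref{e:ab},
\[
\frac{2(1+s)^3}{a}\,F=a(s^2-18s+1)\bigl((2+a)s+2-a\bigr)+4(s-1)(s+1)^2,
\]
and the right-hand side expands to \eqref{e:cubic2}. Its leading coefficient is positive and its last two coefficients are negative. Hence $s=0$ is not a root, and Descartes' rule of signs gives exactly one positive root $s_0$. The value at $s=1$ is $-64a$, so $s_0\neq1$. This proves (ii).

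\subsection{The general case}
Let $a$ and $b$ be arbitrary as in \eqref{e:rho}. By \eqref{e:ABC} and \eqref{e:F}, $J^3F$ is a homogeneous polynomial of degree six in $x,y,u,v$. Its real and imaginary parts define the two cones in the theorem.

On the circle $|\alpha|=1$, $\beta=0$ we have
\[
F=-2a\alpha^2+b^2-\tfrac12ab^2\bar\alpha^2,\qquad b^2+\tfrac12ab^2<2a .
\]
So $F$ has no zero on this circle and winds twice around $0$ along it. In particular $\V\neq\E$, and neither of the two real sextics is the zero polynomial. The circle is the boundary of each of the discs
\[
\bigl\{(\alpha,\ e^{i\phi}\sqrt{1-|\alpha|^2}\,):|\alpha|\leqslant1\bigr\},\qquad \phi\in[0,2\pi),
\]
in the sphere $J=1$, so $F$ has a zero in the interior of each disc. These interiors are pairwise disjoint. The real algebraic set $\V$ is therefore infinite, and hence has positive dimension.

Finally, if $A=0$ then $|B|^2=ab$ by \eqref{e:det}, and $F=-4ab-2\bar C$. On $J=1$, the equations $A=F=0$ thus become
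\[
b\alpha^2+a\beta^2=0,\qquad a\alpha^2+b\beta^2=-2ab .
\]
They are inconsistent if $a=b$, and they determine $\alpha^2$ and $\beta^2$ if $a>b$. So $\V$ has at most four points on $\gamma_1\cup\gamma_2$. This finishes the proof of Theorem~\ref{t:main}. \hfill\qedsymbol

\medskip

We end with a remark on the factor $A$. Son \cite{Son} observed that its zeros are the projective-umbilical points in the sense of Barrett and Grundmeier \cite{BG}. The proof of Proposition~\ref{p:main} shows geometrically why these points are CR umbilical. The Segre curve with $\lambda=\mu=0$ is the conic $\eta+\frac12h(\xi,\eta)=0$, and $A=0$ says that it contains the complex tangent line $\eta=0$. In that case the small root in \eqref{e:key} is $\nu\equiv0$, so $q$ is a polynomial in $p$ of degree at most two and has no term in $p^4$.

\end{document}
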